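\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\ca}{\mathrm C^*}
\newcommand{\oM}{\operatorname{M}}
\newcommand{\Ext}{\operatorname{Ext}}
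\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dg}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Unique tensor factorization of operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a refinement theorem for spatial tensor products of non-selfadjoint operator algebras. Let $\E$ be a connected, $\bbZ^+$-analytic operator algebra whose diagonal is isomorphic to $c_0(V)$. We show that any two factorizations $\E=\A_1\otimes\A_2=\B_1\otimes\B_2$ arise, up to a diagonal unitary, by grouping the same four factors in two ways. Nothing is assumed about the factors. Unique prime factorization and cancellation follow, as does a description of the tensor factors of $\E\otimes\K$. Refinement also holds for every operator algebra with a separating block of characters. The tensor algebras of connected graphs, of transitive dynamical systems and of subproduct systems of Hilbert spaces are shown to be prime. Finally, the disc algebra can be cancelled in the class of all unital operator algebras.
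\end{abstract}

\maketitle

\section{Introduction}

Two bodies of work lead us to ask how far a tensor product of operator algebras determines its factors. The first concerns stable isomorphisms. Extending a theorem of Dor-On, Eilers and Geffen \cite{DEG} on graph algebras, Kakariadis, Katsoulis and Li \cite{KKL} showed that the compact operators $\K$ can be cancelled from an isomorphism $\A\otimes\K\simeq\B\otimes\K$ when the diagonals of $\A$ and $\B$ are isomorphic to $c_0$. In \cite[Theorem 2.12]{KKL} they recover an analytic algebra, up to bicontinuous isomorphism, from its product with any algebra containing $\K$. Katsoulis, Miao, Wu and Yuan \cite{KMWY} have since proved cancellation theorems for algebras of commutative subspace lattices. The method of \cite{KKL} depends on the two factors being of different kinds, so that the center of the diagonal tells them apart. It gives no information when, for instance, both factors have trivial diagonal. In that situation an isomorphism can mix the factors, and the problem is to understand how.

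The second body of work concerns unique factorization. Product decompositions are rigid for bounded domains and hyperbolic complex spaces, by theorems of Cartan \cite{Car} and Urata \cite{Ura}. The same is true for connected ordered sets and graphs, by theorems of Hashimoto \cite{Has} and Sabidussi \cite{Sab}. Horst \cite{Hor} and N\"usken \cite{Nus} treated tensor products of finite dimensional algebras. For operator algebras there are the factorization theorems of Arveson \cite{Arv} and Power \cite{Pow}, which concern special classes of algebras containing a masa and rest on an underlying order structure. For $\ca$-algebras unique factorization fails, as $\K\otimes\K\simeq\K$ already shows, and positive results for von Neumann algebras, such as those of Ozawa and Popa \cite{OP}, need strong hypotheses.

We show that for non-selfadjoint algebras unique factorization is a general phenomenon. We say that an operator algebra $\E$ has the \emph{refinement property} if, whenever $\E\simeq\A_1\otimes\A_2\simeq\B_1\otimes\B_2$, there are operator algebras $\F_{ij}$ with
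\[
\A_i\simeq\F_{i1}\otimes\F_{i2},\qquad \B_j\simeq\F_{1j}\otimes\F_{2j},\qquad i,j=1,2.
\]
Theorem~\ref{thm;main} establishes this property for every connected algebra $\E=c_0(V)\oplus J$ in which the powers of the ideal $J$ have zero intersection. It also identifies the isomorphism between the two factorizations: up to a diagonal unitary, it is the flip of $\F_{12}$ and $\F_{21}$. The theorem covers the connected $\bbZ^+$-analytic algebras with $c_0$ diagonal of \cite{KKL}, and hence the algebras of connected graphs and higher rank graphs. It also covers every unital operator algebra of holomorphic functions on a connected manifold. No finite generation is required. In Theorem~\ref{thm;block} we prove the refinement property under a hypothesis that does not mention the diagonal, and which applies to semicrossed products. Unique factorization and cancellation are derived in Corollaries~\ref{cor;ufd} and~\ref{cor;dyn}. In Theorem~\ref{thm;zariski} we prove that $A(\bbD)\otimes\C\simeq A(\bbD)\otimes\D$ implies $\C\simeq\D$ for all unital operator algebras. The corresponding statement for polynomial rings is false \cite{Hoc}.

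The key step is Proposition~\ref{prop;commute}, which holds for every operator algebra: any two factorizations induce commuting projections on the point derivations at a character. We propagate this along the graph of extensions between characters, using the convexity argument familiar from the theory of Cartesian products of graphs. The iteration argument behind Cartan's uniqueness theorem then converts this first order information into an isomorphism. Graph factorization also plays a role in the finite dimensional theory of \cite{Nus}.

All operator algebras are nonzero and have a contractive approximate unit. We write $\simeq$ for completely isometric isomorphism, $\otimes$ for the spatial tensor product, $\oM(\A)$ for the multiplier algebra and $\dg\A=\A\cap\A^*$. An algebra $\E\not\simeq\bbC$ is \emph{prime} if in each factorization $\E\simeq\A\otimes\C$ one of the factors is $\bbC$. For a closed ideal $J$, we denote by $J^n$ the \emph{closed} span of the products of $n$ elements of $J$. All functionals are bounded. By slicing twice, one sees that if two families of functionals separate the points of $\A$ and of $\C$, then their products separate the points of $\A\otimes\C$.

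A \emph{morphism} from $\A$ to $\B$ is a non-degenerate, completely contractive homomorphism $\A\to\oM(\B)$. Morphisms extend uniquely to unital complete contractions on the multiplier algebras \cite[Section 2.6]{BLM}, and so they can be composed and tensored. We regard $\A$ and $\C$ as subalgebras of $\oM(\A\otimes\C)$, and a morphism on $\A\otimes\C$ is determined by its restrictions to them. Similarly, a bounded representation of $\E$ by upper triangular matrices, with characters on the diagonal, extends to $\oM(\E)$. The extension is the limit along an approximate unit, so it preserves the norm of each matrix entry. We use these extensions without further comment.

\section{Extensions between characters}

For characters $p,q$ of an operator algebra $\E$, let $\Der(p,q)$ be the space of functionals $\xi$ satisfying $\xi(fg)=p(f)\xi(g)+\xi(f)q(g)$, and set
\[
\Ext(p,q)=\Der(p,q)/\bbC(p-q).
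\]
If $p\neq q$ and $\Ext(p,q)\neq0$, we say that there is an \emph{arrow} from $p$ to $q$. The components of the underlying undirected graph are the \emph{blocks} of $\E$.

For a set $S$ of characters put $J_S=\bigcap_{p\in S}\ker p$. We call $S$ \emph{split} if evaluation identifies $\E/J_S$ with $c_0(S)$ and the map $\E/J_S^2\to\E/J_S$ has a bounded multiplicative section. Finite sets are split, since idempotents lift modulo nilpotent ideals. For a split set, each $J_S^k/J_S^{k+1}$ is a non-degenerate $c_0(S)$-bimodule, and hence an $\ell^\infty(S)$-bimodule.

\begin{lemma}\label{l;cot}
If $S$ is split and $p,q\in S$, then restriction identifies $\Ext(p,q)$ with the dual of the corner $\delta_p(J_S/J_S^2)\delta_q$.
\end{lemma}

\begin{proof}
Any $\xi\in\Der(p,q)$ annihilates $J_S^2$ and induces a functional on $J_S/J_S^2$ supported on that corner. If this functional is zero, then $\xi$ is a derivation of $c_0(S)$, and so a multiple of $p-q$. Conversely, a functional supported on the corner becomes a derivation when extended by zero on the range of the section.
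\end{proof}

The characters of $\A\otimes\C$ are the products $a\otimes c$ of characters of $\A$ and $\C$. For $\xi\in\Der(a,a')$ and $\eta\in\Der(c,c')$ we write $\xi_c=\xi\otimes c$ and $\eta_a=a\otimes\eta$.

\begin{lemma}\label{l;kun}
The maps $\xi\mapsto\xi_c$ and $\eta\mapsto\eta_a$ give
\[
\Ext(a\otimes c,a'\otimes c')=\delta_{c,c'}\Ext(a,a')\oplus\delta_{a,a'}\Ext(c,c').
\]
Hence each block of $\A\otimes\C$ is, as a graph, the Cartesian product of a block of $\A$ and a block of $\C$.
\end{lemma}

\begin{proof}
A derivation is determined by its restrictions $\xi$ and $\eta$ to $\A$ and $\C$. Since these algebras commute,
\[
(a-a')(x)\,\eta(y)=\xi(x)\,(c-c')(y),\qquad x\in\A,\ y\in\C.
\]
If $a\neq a'$ and $c\neq c'$, then $\xi=t(a-a')$ and $\eta=t(c-c')$ for one scalar $t$, so the class is zero. If $a\neq a'$ and $c=c'$, then $\eta=0$ and the derivation is $\xi_c$. The opposite case is symmetric. If $a=a'$ and $c=c'$, the derivation is $\xi_c+\eta_a$.
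\end{proof}

We say that the class $\xi_c$ \emph{comes from} $\A$, and that $\xi_{c'}$ is a \emph{translate} of $\xi_c$ if $c$ and $c'$ lie in the same block. The same terms are used for $\C$.

Let $p,r$ be characters. A finite sum $\sum_k\xi_k\otimes\eta_k$, with $\xi_k\in\Der(p,q_k)$ and $\eta_k\in\Der(q_k,r)$, is a \emph{relation} if there is a functional $\lambda$ with
\begin{equation}\label{eq;rel}
\lambda(fg)=p(f)\lambda(g)+\lambda(f)r(g)+\sum_k\xi_k(f)\eta_k(g).
\end{equation}
This says that these functionals are the entries of a triangular representation with $\lambda$ in the corner. Adding $p-q_k$ to $\xi_k$, or $q_k-r$ to $\eta_k$, only changes $\lambda$ by $-\eta_k$ or by $\xi_k$. So the relations form a subspace of $\bigoplus_q\Ext(p,q)\otimes\Ext(q,r)$, and automorphisms preserve relations.

Now let $\E=\A\otimes\C$, $p=a\otimes c$ and $r=a'\otimes c'$. Then a relation has two \emph{mixed components}. In one, the first class comes from $\A$ and the second from $\C$; in the other the order is reversed. We regard both as elements of $\Ext(a,a')\otimes\Ext(c,c')$.

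\begin{lemma}\label{l;rel}
For $\xi\in\Ext(a,a')$ and $\eta\in\Ext(c,c')$, the sum $\xi_c\otimes\eta_{a'}+\eta_a\otimes\xi_{c'}$ is a relation. The two mixed components of any relation are equal. In particular, the mixed terms of a relation form a relation by themselves.
\end{lemma}

\begin{proof}
For the first statement let $\lambda$ be the product functional of $\xi$ and $\eta$. For the second, expand the relation so that each $\xi_k$ and each $\eta_k$ has one of the two forms in Lemma~\ref{l;kun}. Each then vanishes on $\A$ or on $\C$. Take $x\in\ker(a-a')$ and $y\in\ker(c-c')$. Since $xy=yx$, equation \eqref{eq;rel} gives
\[
\sum_k\xi_k(x)\eta_k(y)=\sum_k\xi_k(y)\eta_k(x).
\]
These are the two mixed components evaluated at $(x,y)$, and such pairs separate the points of $\Ext(a,a')\otimes\Ext(c,c')$.
\end{proof}

\begin{lemma}\label{l;trivial}
Let $S$ be a connected set of characters of $\A\otimes\C$ with $\bigcap_nJ_S^n=0$. If $\C\not\simeq\bbC$, then some nonzero class in some $\Ext(p,q)$, with $p,q\in S$, comes from $\C$.
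\end{lemma}

\begin{proof}
Otherwise all members of $S$ restrict to one character $c$ of $\C$, and $\Ext(c,c)=0$. By Lemma~\ref{l;cot} the ideal $\ker c$ equals its square. The same then holds for $\A\otimes\ker c\subseteq J_S$, and so $\ker c=0$.
\end{proof}

For the rest of this section we fix an arbitrary operator algebra with two factorizations
\[
\E=\A_1\otimes\A_2=\B_1\otimes\B_2 .
\]
Let $s_\A$ be the morphism from $\E$ to $\E\otimes\E$ that places $\A_1$ in the first copy of $\E$ and $\A_2$ in the second, and define $s_\B$ likewise. Given a character $o$ of $\E$, we have the slice morphisms
\[
P_1=(\id\otimes o)s_\A,\quad P_2=(o\otimes\id)s_\A,\quad
Q_1=(\id\otimes o)s_\B,\quad Q_2=(o\otimes\id)s_\B,
\]
which map $\E$ onto $\A_i$ and $\B_j$ respectively. On the Banach space $\Der(o,o)=\Ext(o,o)$, the map $P_i^*\xi=\xi\circ P_i$ is the projection onto the classes that come from $\A_i$, and similarly for $Q_j^*$. A \emph{word of length} $k$ is one of the $2^k$ formal alternating products $P^*_{i_1}Q^*_{i_2}P^*_{i_3}\cdots$ with $k$ terms.

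\begin{lemma}\label{l;growth}
If $W$ runs over the words of length $k$ and $|\theta_W|\leq1$, then
\[
\Big\|\sum_W\theta_WW\Big\|\leq 2e(1+k).
\]
\end{lemma}

\begin{proof}
Apply $s_\A$, then $s_\B$ in both copies of $\E$, then $s_\A$ in all four copies, and so on. After $k$ steps we have a morphism $\Psi$ from $\E$ to $\E^{\otimes 2^k}$. The copies of $\E$ are indexed by the words, and the product functional with $\xi\in\Der(o,o)$ in position $W$ and $o$ elsewhere pulls back under $\Psi$ to $W\xi$.

Let $\|\xi\|\leq1$, and let $f\in\oM(\E)$ be a contraction with $o(f)=0$. Choose distinct words $W_1,\dots,W_m$. Placing $o+t_l\xi$ in position $W_l$ and $o$ elsewhere, we obtain a homomorphism
\[
\chi\colon\oM(\E^{\otimes2^k})\longrightarrow\bbC[t_1,\dots,t_m]/(t_1^2,\dots,t_m^2).
\]
Its coefficient at $t_1\cdots t_m$ is a product of contractive functionals, and so it is contractive. The polynomial $\chi\Psi(f)$ has no constant term, and its linear part is $\sum_l(W_l\xi)(f)t_l$. The top coefficient of $\chi\Psi(f^m)$ therefore gives
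\[
m!\prod_{l=1}^m|(W_l\xi)(f)|\leq1 .
\]
Thus the $m$-th largest of the numbers $|(W\xi)(f)|$ is at most $(m!)^{-1/m}\leq e/m$, and their sum is at most $e(1+k)$. For an arbitrary contraction $f$, apply this to $(f-o(f)1)/2$.
\end{proof}

\begin{proposition}\label{prop;commute}
For every character $o$, the projections $P_i^*$ and $Q_j^*$ on $\Ext(o,o)$ commute.
\end{proposition}

\begin{proof}
Put $S=P_1^*-P_2^*$ and $S'=Q_1^*-Q_2^*$. The automorphism of $\E\otimes\E$ that exchanges the two copies of $\A_2$ carries $\xi\otimes o-o\otimes\xi$ to $S\xi\otimes o-o\otimes S\xi$. Hence $S$ is an isometry for the equivalent norm $\|\xi\otimes o-o\otimes\xi\|$, and so is $S'$. Thus $U=SS'$ is an invertible isometry for this norm. By Gelfand's theorem \cite{Gel}, an invertible isometry with spectrum $\{1\}$ is the identity. It therefore suffices to show that the spectrum of $U$ lies in $\{1,-1\}$, for then $U^2=1$ and $SS'=S'S$.

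Suppose that $z\neq\pm1$ is in the spectrum. Since the spectrum lies on the circle, $z$ is an approximate eigenvalue, and $U$ has an eigenvector $\xi$ for $z$ in an ultrapower of $\Ext(o,o)$. As $SUS=U^{-1}$, the vector $S\xi$ is an eigenvector for $\bar z$. On the plane with basis $\xi,S\xi$ we have
\[
S=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad S'=\begin{pmatrix}0&\bar z\\ z&0\end{pmatrix}.
\]
Declare this basis orthonormal. Then $P_1^*$ and $Q_1^*$ are the orthogonal projections onto two lines at an angle $\varphi\in(0,\pi/2)$. The norm of a word of length $k$ on the plane is a product of $k-1$ factors $\cos\varphi$ or $\sin\varphi$, and these norms add up to $2(\cos\varphi+\sin\varphi)^{k-1}$. On the other hand, Lemma~\ref{l;growth} passes to the ultrapower. Applied to each of the four matrix entries, it shows that the sum is $O(k)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{l;coord}
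Each block $\Sigma$ of $\E$ is a Cartesian product of connected graphs $V_{ij}$, $i,j=1,2$, in such a way that the corresponding blocks of $\A_i$ and $\B_j$ are $V_{i1}\times V_{i2}$ and $V_{1j}\times V_{2j}$.
\end{lemma}

\begin{proof}
For either factorization, the graph distance on $\Sigma$ is the sum of the distances in the two factors. Let $\Sigma_j$ be the corresponding block of $\B_j$. Fix $o\in\Sigma$, and let $L_i$ be the set of characters in $\Sigma$ that agree with $o$ on $\A_{3-i}$. It contains every geodesic between two of its points. With two points of $\Sigma_1\times\Sigma_2$ it therefore contains the other corners of the rectangle that they span. So $L_i=V_{i1}\times V_{i2}$ with $V_{ij}\subseteq\Sigma_j$.

The coordinate projection $g_i\colon\Sigma\to L_i$ sends each point to the unique nearest point of $L_i$. Hence $g_i=g_{i1}\times g_{i2}$ for maps $g_{ij}\colon\Sigma_j\to V_{ij}$. Now $(g_1,g_2)\colon\Sigma\to L_1\times L_2$ is an isomorphism of graphs, and it is the product of the two maps $(g_{1j},g_{2j})\colon\Sigma_j\to V_{1j}\times V_{2j}$. So these are isomorphisms as well.
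\end{proof}

We say that a class has \emph{type} $(i,j)$ if it comes both from $\A_i$ and from $\B_j$. By Proposition~\ref{prop;commute}, $\Ext(p,p)$ is the direct sum of its subspaces of the four types. The endpoints of an arrow differ in exactly one coordinate $V_{ij}$, and all classes on that arrow have type $(i,j)$.

\begin{lemma}\label{l;type}
Translation, with respect to either factorization, preserves types.
\end{lemma}

\begin{proof}
For arrows this follows from Lemma~\ref{l;coord}. By symmetry it remains to compare $\xi_c$ and $\xi_{c'}$, where $\xi\in\Ext(a,a)$ is a class of $\A_1$, and $c\neq c'$ are characters of $\A_2$ admitting some $0\neq\eta\in\Ext(c,c')$. Let $\eta_a$ have type $(2,j)$, and put $k=3-j$. By Lemma~\ref{l;rel}, the sum $\xi_c\otimes\eta_a+\eta_a\otimes\xi_{c'}$ is a relation. So is its mixed part with respect to $\B_1\otimes\B_2$, which is
\[
Q_k^*\xi_c\otimes\eta_a+\eta_a\otimes Q_k^*\xi_{c'} .
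\]
Here the two projections are taken at $a\otimes c$ and at $a\otimes c'$. Both $Q_k^*\xi_c$ and $Q_k^*\xi_{c'}$ come from $\A_1$, by Proposition~\ref{prop;commute}. Lemma~\ref{l;rel} for $\A_1\otimes\A_2$ now shows that they are translates of each other. Thus translation commutes with $Q_k^*$, as required.
\end{proof}

Fix a block $\Sigma$ and $o\in\Sigma$. Let $\G=\E^{\otimes4}$, and arrange the four copies of $\E$, which we call \emph{legs}, in a $2\times2$ array. Let $\sigma$ be the automorphism of $\G$ that exchanges the two copies of $\A_2$ in each column. Let $\tau$ exchange the two copies of $\B_2$ in each row. These are completely isometric involutions, and we set
\[
\kappa=\sigma\tau\sigma\tau .
\]

\begin{proposition}\label{prop;kappa}
The automorphism $\kappa$ fixes every character in the block $\Sigma^4$ of $\G$. Moreover, there is a function $u\colon\Sigma^4\to\bbT$ such that
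\begin{equation}\label{eq;cob}
\xi\circ\kappa=u(p)\overline{u(q)}\,\xi,\qquad \xi\in\Ext(p,q),\quad p,q\in\Sigma^4 .
\end{equation}
\end{proposition}

\begin{proof}
The graph $\Sigma^4$ has sixteen coordinates, indexed by a leg and a pair $(i,j)$. Accordingly $\Ext(p,q)=\bigoplus_t\Ext_t(p,q)$, with sixteen types $t$. The automorphisms $\sigma$ and $\tau$ permute the coordinates by two commuting involutions. They carry a class on one leg to a translate of it, on the same or another leg. By Lemma~\ref{l;type} they permute the types by the same two involutions. Hence $\kappa$ fixes all characters in $\Sigma^4$ and acts isometrically on each $\Ext_t(p,q)$.

Let the \emph{$t$-axis} be the set of characters that agree with $o^{\otimes4}$ outside the coordinate $t$. Suppose that $p$ and $q$ lie on it. A class in $\Ext_t(p,q)$ then consists of a class $\xi$ of some type $(i,j)$ on one leg, and $o$ on the others. Furthermore, $\xi$ is the product of a class of $\A_i$ with $o|_{\A_{3-i}}$. So $\sigma$ fixes our class if $i=1$, and moves $\xi$ unchanged to the other leg in its column if $i=2$. The same holds for $\tau$, with $j$ and rows in place of $i$ and columns. Consequently
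\begin{equation}\label{eq;axis}
\kappa\text{ is the identity on }\Ext_t(p,q)\text{ when $p$ and $q$ lie on the $t$-axis.}
\end{equation}

Any two types $t\neq t'$ are separated by a factorization $\G=\G_1\otimes\G_2$. Indeed, we may take one leg against the other three, or $\A_1^{\otimes4}$ against $\A_2^{\otimes4}$, or $\B_1^{\otimes4}$ against $\B_2^{\otimes4}$. In each case translation preserves types, by Lemma~\ref{l;type}. Let $X\subseteq\Ext(x,x')$ be the subspace of type $t$ for two characters of $\G_1$, and let $Y\subseteq\Ext(y,y')$ be the subspace of type $t'$ for two characters of $\G_2$. Assume that both are nonzero. The action of $\kappa$ on their translates defines invertible operators $K_y,K_{y'}$ on $X$ and $L_x,L_{x'}$ on $Y$. Applying $\kappa$ to the relations $\xi_y\otimes\eta_{x'}+\eta_x\otimes\xi_{y'}$ and using Lemma~\ref{l;rel}, we obtain
\begin{equation}\label{eq;square}
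K_y\otimes L_{x'}=K_{y'}\otimes L_x .
\end{equation}
So $K_y$ and $K_{y'}$ are proportional, and they are equal if $x=x'$.

Every nonzero space $\Ext_t(p,q)$ can be moved to the $t$-axis by finitely many such steps, each along an arrow in another coordinate. By \eqref{eq;axis}, $\kappa$ acts trivially on every $\Ext(p,p)$, and by a unimodular scalar on the classes of each arrow.

For a walk in $\Sigma^4$, multiply the scalars of its arrows, inverting those of the arrows that are traversed backwards. By \eqref{eq;square}, the product is unchanged when two consecutive steps of different types are replaced by the other two sides of their square. In this way the steps of a closed walk at $o^{\otimes4}$ can be sorted by type. The result is a concatenation of closed walks on the axes, so the product is $1$ by \eqref{eq;axis}. Hence the product along a walk from $p$ to $o^{\otimes4}$ depends only on $p$, and we take it as $u(p)$.
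\end{proof}

The last two lemmas of this section explain how $\kappa$ will be used. Let $\iota$ denote the morphism that places $\E$ in leg $(1,1)$ of $\G$.

\begin{lemma}\label{l;slice}
Let $\pi$ be a morphism defined on $\A_1$. Let $\varpi$ be the morphism on $\G$ that is $\pi P_1$ on both legs of the first row and $o$ on both legs of the second. If $\varpi\kappa=\Ad(g)\varpi$ for an invertible multiplier $g$, then
\[
(\pi P_1\otimes\pi P_1)s_\B(y)=o(y)1,\qquad y\in\A_2 .
\]
\end{lemma}

\begin{proof}
Since $\varpi$ is $o$ on all four copies of $\A_2$, we have $\varpi\sigma=\varpi$. The hypothesis therefore gives $\varpi\tau\sigma=\Ad(g)\varpi\tau$. The element $\tau\sigma\iota(y)$ lies in the second row, and $\varpi$ sends it to $o(y)1$. Hence $\varpi\tau\iota(y)=o(y)1$, which is the assertion.
\end{proof}

\begin{lemma}\label{l;refine}
Suppose that for $i,j=1,2$ we have
\begin{equation}\label{eq;H}
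(P_i\otimes P_i)s_\B=o(\cdot)1\ \text{ on }\A_{3-i},\qquad
(Q_j\otimes Q_j)s_\A=o(\cdot)1\ \text{ on }\B_{3-j}.
\end{equation}
Let $\F_{ij}$ be the closure of $P_i(\B_j)$. Then
\[
\alpha_i=(P_iQ_1\otimes P_iQ_2)s_\B|_{\A_i}\quad\text{and}\quad
\beta_j=(P_1Q_j\otimes P_2Q_j)s_\A|_{\B_j}
\]
are completely isometric isomorphisms onto $\F_{i1}\otimes\F_{i2}$ and $\F_{1j}\otimes\F_{2j}$ respectively.
\end{lemma}

\begin{proof}
Applying $o$ to one tensor factor in \eqref{eq;H}, we see that $P_iQ_j=o(\cdot)1$ on $\A_{3-i}$. Hence $P_iQ_jP_i=P_iQ_j$, since these morphisms agree on $\A_1$ and on $\A_2$. Likewise $Q_jP_iQ_j=Q_jP_i$. It follows that $Q_j$ and $P_i$ restrict to mutually inverse complete isometries between $\F_{ij}$ and the closure $\F_{ij}'$ of $Q_j(\A_i)$.

The map $\Pi=(P_i\otimes P_i)s_\B$ sends $b_1\otimes b_2$ to $P_i(b_1)\otimes P_i(b_2)$. So it has dense range in $\F_{i1}\otimes\F_{i2}$, and it restricts to $\alpha_i$. By \eqref{eq;H} we have $\Pi=\Pi P_i$, so $\alpha_i$ has dense range too. Let $\mu$ be the complete contraction
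\[
\F_{i1}\otimes\F_{i2}\xrightarrow{\;Q_1\otimes Q_2\;}\oM(\B_1)\otimes\oM(\B_2)\subseteq\oM(\E)\xrightarrow{\;P_i\;}\oM(\E).
\]
Then $\mu(f_1\otimes f_2)=f_1f_2$. Thus $\mu\Pi=P_i$ and $\mu\alpha_i=\id$, and so $\alpha_i$ is a surjective complete isometry. By symmetry, $(Q_j\otimes Q_j)s_\A$ maps $\B_j$ completely isometrically onto $\F'_{1j}\otimes\F'_{2j}$. Composing with $P_1\otimes P_2$ gives $\beta_j$.
\end{proof}

\section{Algebras with discrete diagonals}

\begin{definition}\label{d;filt}
An operator algebra $\E$ is \emph{$c_0$-filtered} if $\E=c_0(V)\oplus J$, where $c_0(V)$ is a $\ca$-subalgebra containing an approximate unit for $\E$, and $J$ is a closed ideal with $\bigcap_nJ^n=0$. It is \emph{connected} if $0$ and $1$ are the only projections in $\ell^\infty(V)$ that commute with $\E$.
\end{definition}

The $\ca$-algebra $J\cap\dg\E$ equals all of its powers, so it is zero and $\dg\E=c_0(V)$. We regard $V$ as a split set of characters, with $J_V=J$. A projection in $\ell^\infty(V)$ that commutes with $J/J^2$ commutes with every $J^k/J^{k+1}$. Its two off-diagonal corners in $\E$ then lie in $\bigcap_nJ^n$, and so they vanish. By Lemma~\ref{l;cot} it follows that $\E$ is connected exactly when $V$ is a connected set of characters.

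Suppose that $\E$ has $c_0$-isomorphic diagonal and is analytic over an ordered group $(G,P)$, as in \cite[Definition 2.8]{KKL}. If some homomorphism $G\to\mathbb R$ is at least $1$ on $P\setminus\{0\}$, then $\E$ is $c_0$-filtered, with $J$ the kernel of the gauge expectation. This applies to $P=(\bbZ^+)^d$, for instance. A grading is not needed, however. If $\E$ is a unital operator algebra of holomorphic functions on a connected manifold, we may take $J$ to be the ideal of a point.

\begin{lemma}\label{l;perm}
The algebra $\A\otimes\C$ is connected and $c_0$-filtered if and only if both $\A$ and $\C$ are.
\end{lemma}

\begin{proof}
Suppose that $\A$ and $\C$ are, with ideals $J_\A$ and $J_\C$. Let $J$ be the closure of $J_\A\otimes\C+\A\otimes J_\C$, which is the kernel of the tensor product of the two projections onto the diagonals. Products of functionals annihilating $J_\A^n$ and $J_\C^n$ annihilate $J^{2n}$. Hence $\bigcap_nJ^n=0$. Connectedness follows from Lemma~\ref{l;kun}.

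Conversely, let $\A\otimes\C=\Delta\oplus J$ with $\Delta=c_0(V)$. Let $E$ be the projection onto $\Delta$, and fix a character $a\otimes c$. The $\ca$-algebras $\Delta_\A=(\id\otimes c)(\Delta)$ and $\Delta_\C=(a\otimes\id)(\Delta)$ are quotients of $\Delta$, and they contain approximate units for $\A$ and $\C$. Since $\dg\A\otimes\dg\C\subseteq\Delta$, they are the diagonals of $\A$ and $\C$. Let $r$ be the minimal projection of $\Delta_\C$ with $c(r)=1$. Slicing an element of $\Delta(1\otimes r)$ by a state in the first factor gives an element of $r\Delta_\C r=\bbC r$. So $\Delta(1\otimes r)=\Delta_\A\otimes r$. The formula $E(x\otimes r)=E_\A(x)\otimes r$ now defines a multiplicative projection of $\A$ onto $\Delta_\A$, and $(\ker E_\A)^n\otimes r\subseteq J^n$. Thus $\A$ is $c_0$-filtered. It is connected because a central projection for $\A$ is central for $\A\otimes\C$. The same argument applies to $\C$.
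\end{proof}

The next lemma is a form of Cartan's uniqueness theorem.

\begin{lemma}\label{l;cartan}
Let $\kappa$ be an isometric automorphism of a $c_0$-filtered algebra $\G=c_0(V)\oplus J$. Suppose that $\kappa$ fixes the characters in $V$ and satisfies \eqref{eq;cob} for $p,q\in V$ and some unitary $u\in\ell^\infty(V)$. Then $\kappa=\Ad u$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l;cot}, the isometric automorphism $\nu=\Ad(u^*)\kappa$ acts trivially on $\G/J$ and on $J/J^2$. Being multiplicative, it acts trivially on every $J^k/J^{k+1}$. Hence $(\nu-\id)^n=0$ on $\G/J^n$, so that $\nu^m$ is a bounded polynomial in $m$ there. Thus $\nu$ is the identity on $\G/J^n$ for all $n$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm;main}
Let $\E=c_0(V)\oplus J$ be a connected $c_0$-filtered operator algebra, and let
\[
\E=\A_1\otimes\A_2=\B_1\otimes\B_2
\]
be any two factorizations. Then there are operator algebras $\F_{ij}$, completely isometric isomorphisms $\alpha_i\colon\A_i\to\F_{i1}\otimes\F_{i2}$ and $\beta_j\colon\B_j\to\F_{1j}\otimes\F_{2j}$, and a unitary $w\in\ell^\infty(V)$, such that
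\[
\beta_1\otimes\beta_2=\mathrm{flip}\circ(\alpha_1\otimes\alpha_2)\circ\Ad w ,
\]
where the flip exchanges $\F_{12}$ and $\F_{21}$. If $\dg\E=\bbC$, one may take $\F_{ij}=\A_i\cap\B_j$.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the block containing $V$, choose $o\in\Sigma$, and form $\G$, $\sigma$, $\tau$ and $\kappa$ as in Section 2. The algebra $\G$ is $c_0$-filtered with diagonal $c_0(V^4)$, and $V^4\subseteq\Sigma^4$. By Proposition~\ref{prop;kappa} and Lemma~\ref{l;cartan}, $\kappa=\Ad u$ for a unitary $u\in\ell^\infty(V^4)$. Lemma~\ref{l;slice} with $\pi=\id$ gives one of the four identities in \eqref{eq;H}, and the others follow by relabelling the factors. Lemma~\ref{l;refine} now provides $\F_{ij}$, $\alpha_i$ and $\beta_j$.

Let $R\colon\G\to\bigotimes_{i,j}\F_{ij}$ be the morphism that is $P_iQ_j$ on leg $(i,j)$. If we index the tensor factors by the pairs $(i,j)$, which absorbs the flip, then the formulas of Lemma~\ref{l;refine} read
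\[
\alpha_1\otimes\alpha_2=R\tau\sigma\iota,\qquad \beta_1\otimes\beta_2=R\sigma\tau\iota .
\]
Since $\sigma\tau=\Ad(u)\tau\sigma$, the asserted equation holds with $w=(\alpha_1\otimes\alpha_2)^{-1}R(u)$. This is a unitary in $\dg\oM(\E)=\ell^\infty(V)$. If $V$ is a point, then $\Ad w=\id$, and the copy of $\F_{ij}$ in $\E$ is $\A_i\cap\B_j$.
\end{proof}

\begin{corollary}\label{cor;ufd}
Let $\A$ and $\E=c_0(V)\oplus J$ be connected $c_0$-filtered algebras.
\begin{itemize}
\item[\textup{(i)}] If $J/J^2$ is finite dimensional, then $\E$ is a finite tensor product of primes.
\item[\textup{(ii)}] Let $\E=\E_1\otimes\cdots\otimes\E_m$ with each $\E_k$ prime. If $\E\simeq\B_1\otimes\B_2$, then $\B_j\simeq\bigotimes_{k\in I_j}\E_k$ for a partition $I_1\sqcup I_2$ of the indices. In particular, the prime factors are unique up to order and isomorphism.
\item[\textup{(iii)}] If $\E$ is a finite product of primes and $\A\otimes\E\simeq\B\otimes\E$ for some operator algebra $\B$, then $\A\simeq\B$.
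\end{itemize}
\end{corollary}

\begin{proof}
(i) By Lemmas~\ref{l;cot}, \ref{l;kun} and \ref{l;trivial}, a factorization of $\E$ has at most $\dim J/J^2$ non-trivial factors. A factorization with the most non-trivial factors consists of primes.

(ii) Refine $\E_1\otimes(\E_2\otimes\cdots\otimes\E_m)\simeq\B_1\otimes\B_2$. One of $\F_{11},\F_{12}$ is $\bbC$ and the other is $\E_1$. Now use Lemma~\ref{l;perm} and induction.

(iii) By induction we may assume that $\E$ is prime. We have $\A\simeq\F_{11}\otimes\F_{12}$ and $\B\simeq\F_{11}\otimes\F_{21}$, while $\E\simeq\F_{21}\otimes\F_{22}\simeq\F_{12}\otimes\F_{22}$. If $\F_{22}\simeq\bbC$, then $\F_{12}\simeq\E\simeq\F_{21}$. Otherwise $\F_{12}\simeq\bbC\simeq\F_{21}$.
\end{proof}

Some finiteness is needed in (iii), since the infinite tensor power of $A(\bbD)$ absorbs $A(\bbD)$. We next show that stabilization creates no new factors. By Theorem~\ref{thm;main}, refinement therefore also holds for arbitrary factorizations of $\E\otimes\K$, up to stable isomorphism.

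\begin{proposition}\label{prop;stable}
Let $\E=c_0(V)\oplus J$ be $c_0$-filtered, with $V$ countable. If $\E\otimes\K=\B_1\otimes\B_2$, then $\E\simeq\E_1\otimes\E_2$ for some operator algebras with $\E_j\otimes\K\simeq\B_j\otimes\K$.
\end{proposition}

\begin{proof}
The diagonal of $\E\otimes\K$ is $D=c_0(V)\otimes\K$, by \cite[Lemma 2.2]{KKL}. Represent the algebras $\B_j$ non-degenerately and put $D_j=\dg\B_j$. Then $D_1\otimes D_2\subseteq D$, and the slices of elements of $D$ by normal states lie in $D_1$ and $D_2$. Since $D$ is non-degenerate, so are $D_1$ and $D_2$, and $D_1\otimes D_2$ is weakly dense in $D$ by the slice map theorem. The weak closure of $D$ is its bidual, because $D$ is a $c_0$-sum of copies of $\K$. Hence $D=D_1\otimes D_2$.

It follows that $D_j$ is a separable $c_0$-sum of elementary $\ca$-algebras, and it contains an approximate unit for $\B_j$. Choose a projection $q_j\in\oM(D_j)$ of rank one in each summand, and put $\E_j=q_j\B_jq_j$. Let $e\in\K$ be a rank one projection. Then $q_1\otimes q_2$ is equivalent to $1\otimes e$ in $\oM(D)$, and $q_j\otimes1$ is equivalent to $1$ in $\oM(D_j\otimes\K)$. The corresponding partial isometries implement the required isomorphisms.
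\end{proof}

To apply these results we need a supply of primes. Recall from \cite[Lemma 3.5 and Theorem 3.10]{MS} the description of the completely contractive representations of the tensor algebra $\T_X^+$ of a $\ca$-correspondence. They are given by a $*$-representation of the coefficient algebra on $H$ and a bimodule map $t\colon X\to B(H)$, such that $\tilde t(x\otimes h)=t(x)h$ defines a contraction from $X\otimes H$ to $H$.

\begin{proposition}\label{prop;prime}
Let $X\neq0$ be a non-degenerate $\ca$-correspondence over $C_0(V)$, and regard the points of $V$ as the characters of $\T_X^+$ that vanish on $X$. Suppose that $\bigcap_nJ_S^n=0$ for some $S\subseteq V$ that is connected as a set of characters. Then $\T_X^+$ is prime.
\end{proposition}

\begin{proof}
Let $\xi\in\Ext(p,q)$ with $p,q\in V$. We claim that, for any character $r$, the tensor $\xi\otimes\eta$ is a relation for all $\eta\in\Ext(q,r)$, and $\eta\otimes\xi$ is a relation for all $\eta\in\Ext(r,p)$.

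The $2\times2$ representations defined by $\xi$ and $\eta$ are completely bounded. So they are similar to completely contractive ones \cite[Theorem 9.1]{Pau}, and we may take the similarities to be upper triangular. After rescaling the two classes and changing their representatives, we may thus assume that both representations are completely contractive. They are then diagonal on $C_0(V)$. In the first case let $C_0(V)$ act on $\bbC^3$ by $p\oplus q\oplus r$, and in the second by $r\oplus p\oplus q$. Set, respectively,
\[
t(x)=\xi(x)e_{12}+\eta(x)e_{23}+r(x)e_{33},\qquad
t(x)=r(x)e_{11}+\eta(x)e_{12}+\xi(x)e_{23}.
\]
In each case $\tilde t$ is a direct sum of two contractions, one coming from $\xi$ and one from $\eta$ and $r$. The resulting triangular representation proves the claim.

Now let $\T_X^+=\A\otimes\C$ with both factors non-trivial. By Lemma~\ref{l;trivial}, some nonzero $\xi\in\Ext(p,q)$ with $p,q\in S$ comes from $\A$. Let $c$ be the common restriction of $p$ and $q$ to $\C$. By the same lemma, the block of $c$ carries a nonzero class. Hence $\Ext(c,c')$ or $\Ext(c',c)$ is nonzero for some $c'$. This gives a nonzero class $\eta$ coming from $\C$, in $\Ext(q,r)$ or in $\Ext(r,p)$, for some $r$. By the claim there is a relation with exactly one nonzero mixed component, contrary to Lemma~\ref{l;rel}.
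\end{proof}

\begin{corollary}\label{cor;graph}
Let $G_1,\dots,G_m$ and $H_1,\dots,H_n$ be countable directed graphs, each connected as an undirected graph and having at least one edge. Their tensor algebras are prime, and the following are equivalent:
\begin{itemize}
\item[\textup{(i)}] $m=n$ and, after a permutation, $G_k$ is isomorphic to $H_k$ for all $k$;
\item[\textup{(ii)}] $\bigotimes_k\T^+(G_k)\simeq\bigotimes_k\T^+(H_k)$;
\item[\textup{(iii)}] $\big(\bigotimes_k\T^+(G_k)\big)\otimes\E\otimes\K\simeq\big(\bigotimes_k\T^+(H_k)\big)\otimes\E\otimes\K$ for some connected $c_0$-filtered algebra $\E$ that is a finite product of primes.
\end{itemize}
\end{corollary}

\begin{proof}
The tensor algebras are connected and $c_0$-filtered, and so they are prime by Proposition~\ref{prop;prime}. Clearly (i) implies (iii). Given (iii), we cancel $\K$ by \cite[Corollary 2.6]{KKL} and then $\E$ by Corollary~\ref{cor;ufd}, obtaining (ii). Given (ii), Corollary~\ref{cor;ufd} matches the individual tensor algebras, and these determine the graphs \cite[Corollary 2.7]{KKL}.
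\end{proof}

A subproduct system of Hilbert spaces \cite{SS} consists of closed subspaces $X(n)\subseteq H^{\otimes n}$ with $X(0)=\bbC$, $X(1)=H$ and $X(m+n)\subseteq X(m)\otimes X(n)$. Its tensor algebra is the unital operator algebra generated by the compressions $L_h$, $h\in H$, of the creation operators to $\bigoplus_nX(n)$.

\begin{proposition}\label{prop;sub}
The tensor algebra $\E$ of a subproduct system of Hilbert spaces with $H\neq0$ is prime.
\end{proposition}

\begin{proof}
The algebra $\E=\bbC\oplus\ker o$ is $c_0$-filtered, where $o$ is the vacuum character. Let $\gamma$ be its gauge action. Suppose that $\E=\A\otimes\C$ with both factors non-trivial, and let $\sigma$ exchange the copies of $\C$ in $\E\otimes\E$. The automorphisms $\sigma$ and $\gamma_z\otimes\gamma_z$ fix $o\otimes o$, and the latter acts on the point derivations there by the scalar $z$. By Lemma~\ref{l;cartan}, applied to their commutator, they commute. Hence $\A=\{f:\sigma(f\otimes1)=f\otimes1\}$ is gauge invariant, and so is $\C$.

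By Lemma~\ref{l;trivial}, neither factor lies in $\bbC\oplus(\ker o)^2$. Taking first Fourier coefficients, we find unit vectors $h,k$ with $L_h\in\A$ and $L_k\in\C$. They are linearly independent since $\A\cap\C=\bbC$. In a spatial tensor product, $\|xx^*\otimes1+1\otimes yy^*\|=\|x\|^2+\|y\|^2$. So the row $[L_h\ L_k]$ has norm $\sqrt2$. But this row is a compression of a row of creation operators, whose norm is $(1+|\langle h,k\rangle|)^{1/2}<\sqrt2$.
\end{proof}

\begin{remark}
Connectedness cannot be omitted from Theorem~\ref{thm;main}. The obstruction is the one found by Nakayama and Hashimoto \cite{NH} for ordered sets. Read the identity
\[
(1+t+t^2)(1+t^3)=(1+t)(1+t^2+t^4)
\]
with $t^k=A(\bbD^k)$, direct sums and tensor products. Each bracket has a prime number of indecomposable direct summands, one of which is $\bbC$. So the four brackets are prime, and they are pairwise non-isomorphic.
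\end{remark}

\section{Algebras with a separating block}

We now remove all assumptions on the diagonal.

\begin{definition}
A block $\Sigma$ of $\E$ is \emph{separating} if the ideals $J_F^n$, with $F\subseteq\Sigma$ finite and $n\geq1$, have zero intersection.
\end{definition}

This holds, in particular, if the points of $\E$ are separated by bounded upper triangular matrix representations whose diagonal entries lie in $\Sigma$. The nest algebras of $\mathbb N$ and $\bbZ$ are examples.

\begin{lemma}\label{l;perm2}
The algebra $\A\otimes\C$ has a separating block if and only if both $\A$ and $\C$ do. More precisely, a product of two blocks is separating exactly when both blocks are.
\end{lemma}

\begin{proof}
For finite sets $F$ and $F'$ of characters, $J_{F\times F'}$ is the closure of $J_F\otimes\C+\A\otimes J_{F'}$. Hence $J_{F\times F'}^n$ contains $J_F^n\otimes\C$ and $\A\otimes J_{F'}^n$. On the other hand, $J_{F\times F'}^{2n}$ is annihilated by the products of functionals that annihilate $J_F^n$ and $J_{F'}^n$. These two facts give the two implications.
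\end{proof}

\begin{theorem}\label{thm;block}
Every operator algebra with a separating block has the refinement property. Consequently, statements \textup{(ii)} and \textup{(iii)} of Corollary~\ref{cor;ufd} hold when $\A$ and $\E$ have separating blocks.
\end{theorem}

\begin{proof}
Let $\E=\A_1\otimes\A_2=\B_1\otimes\B_2$, and use the notation of Section 2 for a separating block $\Sigma$. Let $S\subseteq\Sigma^4$ be finite, and put $J=J_S$. We claim that $\kappa$ induces an inner automorphism of $\G/J^n$, for each $n$.

By Proposition~\ref{prop;kappa} and Lemma~\ref{l;cot}, $\kappa$ acts trivially on $\G/J$, and it acts on each $J^k/J^{k+1}$ as conjugation by $u|_S$. So the isometry that it induces on $\G/J^n$ is annihilated by a nonzero polynomial. The Ces\`aro means of its powers therefore converge in norm. Applying their limit to a suitable element, we obtain a fixed point $h\in\G/J^n$ on which the characters in $S$ take distinct nonzero values. Since $J/J^n$ is nilpotent, $h$ is algebraic. Its spectral idempotents $e_p$, $p\in S$, are fixed by $\kappa$ and lift the minimal idempotents of $\G/J$. In the unitization, put
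\[
g=1+\sum_{p\in S}(u(p)-1)e_p .
\]
Then $g$ is invertible and fixed by $\kappa$, and its integer powers are bounded. Hence $\Ad(g^{-1})\kappa$ is power bounded. It acts trivially on $\G/J$ and on every $J^k/J^{k+1}$. As in Lemma~\ref{l;cartan}, it is the identity on $\G/J^n$, and the claim follows.

Let $F$ be a finite subset of the block of $\A_1$ determined by $\Sigma$, and let $\pi\colon\A_1\to\A_1/J_F^m$ be the quotient map. The morphism $\varpi$ of Lemma~\ref{l;slice} annihilates $J_S^{2m}$ for some finite $S\subseteq\Sigma^4$. By the claim and that lemma, $\pi\otimes\pi$ annihilates
\[
(P_1\otimes P_1)s_\B(y)-o(y)1,\qquad y\in\A_2 .
\]
By Lemma~\ref{l;perm2} the maps $\pi$ separate the points of $\A_1$. So the maps $\pi\otimes\pi$ separate the points of $\A_1\otimes\A_1$, and hence of its multiplier algebra. This proves one of the identities in \eqref{eq;H}, and the others follow by relabelling. Lemma~\ref{l;refine} gives the refinement. The last statement is deduced exactly as in Corollary~\ref{cor;ufd}.
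\end{proof}

Let $V$ be a compact Hausdorff space and let $\phi=(\phi_1,\dots,\phi_d)$ be continuous self-maps of $V$. We call the system \emph{transitive} if the equivalence relation generated by $v\sim\phi_i(v)$ has a dense class. Its tensor algebra $\T^+(V,\phi)$ is generated by $C(V)$ and a universal row isometry $(s_1,\dots,s_d)$ with $fs_i=s_i(f\circ\phi_i)$. For $d=1$ it is the semicrossed product $C(V)\rtimes_\phi\bbZ^+$.

\begin{corollary}\label{cor;dyn}
The tensor algebra of a transitive system has a separating block and is prime. In particular, for transitive single variable systems $(V_k,\phi_k)$ and $(W_k,\psi_k)$, we have
\[
\bigotimes_{k=1}^m\big(C(V_k)\rtimes_{\phi_k}\bbZ^+\big)\simeq\bigotimes_{k=1}^n\big(C(W_k)\rtimes_{\psi_k}\bbZ^+\big)
\]
if and only if $m=n$ and the systems are conjugate in pairs after a permutation.
\end{corollary}

\begin{proof}
Let $S$ be a dense class. If $\phi_i(v)\neq v$, then the value at $v$ of the Fourier coefficient of $s_i$ is a nonzero class in $\Ext(\phi_i(v),v)$. So $S$ is a connected set of characters. Compress the Fock representation induced from $v\in S$ to the words of length at most $N$. This is a triangular representation with diagonal entries in $S$. Its entries include the values at $v$ of all Fourier coefficients of degree at most $N$. Since $S$ is dense, these representations separate points. Thus the block containing $S$ is separating, and $\bigcap_nJ_S^n=0$ because $J_S$ is the kernel of the gauge expectation. Proposition~\ref{prop;prime} shows that the algebra is prime.

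By Theorem~\ref{thm;block}, an isomorphism of the two products matches their factors up to isomorphism. Each semicrossed product determines its system up to conjugacy, by the theorem of Davidson and Katsoulis \cite{DK}. The converse is clear.
\end{proof}

\section{Arbitrary coefficient algebras}

Proposition~\ref{prop;commute} has no hypotheses. We close with an application in which the complementary factors need not have any characters.

\begin{theorem}\label{thm;zariski}
Let $\C$ and $\D$ be unital operator algebras. If $A(\bbD)\otimes\C\simeq A(\bbD)\otimes\D$, then $\C\simeq\D$.
\end{theorem}

\begin{proof}
Write $\E=A(\bbD)\otimes\C=A(\bbD)\otimes\D$, and let $z,w\in\E$ be the two coordinate functions. The constant terms give completely contractive, multiplicative projections $P$ onto $\C$ and $Q$ onto $\D$, with kernels $z\E$ and $w\E$. We use repeatedly that the range of such a projection is completely isometric to the quotient by its kernel.

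The $\ca$-envelope of $\E$ is a quotient of $C(\bbT)\otimes\ca(\C)$. So $z$ lies in its center $Z$, and likewise $w\in Z$. Consider the uniform algebras $\U=\E\cap Z$, $\U_\C=\C\cap Z$ and $\U_\D=\D\cap Z$. Both gauge actions preserve $\U$, and $z,w$ are unitaries in $Z$. Fourier series therefore show that
\[
\U=A(\bbD)\otimes\U_\C=A(\bbD)\otimes\U_\D .
\]
Accordingly, the spectrum of $\U$ is $\overline\bbD\times\Omega_\C=\overline\bbD\times\Omega_\D$.

Suppose that $\phi=w(\cdot,y)$ is non-constant for some $y\in\Omega_\C$. Choose $\zeta\in\bbD$ with $\phi'(\zeta)\neq0$. In the second coordinates the point $(\zeta,y)$ is $(\omega,y')$, with $\omega=\phi(\zeta)\in\bbD$. Put $\psi=z(\cdot,y')$. On the point derivations of $\U$ at this point, the projections $\xi\mapsto\xi(z)\partial_z$ and $\xi\mapsto\xi(w)\partial_w$ commute, by Proposition~\ref{prop;commute}. Applying both products to $\partial_z$ gives $\partial_w=\psi'(\omega)\partial_z$, and so $\psi'(\omega)\phi'(\zeta)=1$. By the Schwarz lemma $\psi\circ\phi=\id$ and $\phi\circ\psi=\id$. Thus $\phi$ and $\psi$ are automorphisms of the disc.

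A uniform limit of automorphisms on $\overline\bbD$ is non-constant. So the set of $y$ for which $w(\cdot,y)$ is non-constant is clopen. By Shilov's idempotent theorem its characteristic function $e$ lies in $\U_\C$. Idempotents are constant on discs. Hence $e\in\U_\D$, and the previous paragraph shows that exchanging the roles of $z$ and $w$ produces the same $e$. Since $e$ is a central projection, we may treat $e\E$ and $(1-e)\E$ separately.

Assume first that $e=1$. Then $w=u(z-a)(1-\bar az)^{-1}$ for continuous functions $u,a$ on $\Omega_\C$ with $|u|=1$ and $\|a\|<1$. The first three Taylor coefficients $w_0=-ua$, $w_1=u(1-|a|^2)$ and $w_2=w_1\bar a$ lie in $\U_\C$. Hence so do $\bar a=w_2/w_1$, $u=w_1-w_0\bar a$ and $a=-w_0/u$. It follows that $w\E=(z-a)\E$. This is the kernel of the multiplicative projection onto $\C$ given by
\[
f\longmapsto f(a)=\int_\bbT\frac{1-|a|^2}{|\zeta-a|^2}\,f(\zeta)\,dm(\zeta).
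\]
The integral kernel is positive and central, and its integral is $1$. So this projection is completely contractive, and $\C\simeq\E/w\E\simeq\D$.

Assume next that $e=0$. Then $w\in\C$ and $z\in\D$. Both $PQ$ and $QP$ annihilate $z\E+w\E$, and both equal the identity modulo this ideal. So they are projections with the same kernel, and their ranges $\F\subseteq\C$ and $\F'\subseteq\D$ satisfy $\F\simeq\F'$. The kernel of $QP|_\D$ is $Q(z\E+w\E)=z\D$. Hence $\id\otimes QP|_\D$ is a completely contractive, multiplicative projection of $A(\bbD)\otimes\D$ onto $A(\bbD)\otimes\F'$, with kernel $z\E$. Therefore $\C\simeq A(\bbD)\otimes\F'$. By symmetry $\D\simeq A(\bbD)\otimes\F$, and the proof is complete.
\end{proof}

Our arguments leave two questions open. Does Theorem~\ref{thm;zariski} hold with the tensor algebra of any finite connected graph in place of $A(\bbD)$? And does unique factorization persist for completely bounded isomorphisms? In that setting $\kappa$ need not be power bounded, so the proofs given here do not apply.

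\end{document}
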